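\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}

\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\U}{\mathscr U}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Add}{Add}

\begin{document}

\title[Square compactness and the first weakly compact]
{Square compactness and the first weakly compact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 03E55, 54D20; Secondary 03E35, 54B10}
\keywords{square compact cardinal, weakly compact cardinal, box topology.}

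\begin{abstract}
A theorem of Buhagiar and D\v{z}amonja states that an uncountable
$\kappa$-square compact $\kappa=\kappa^{<\kappa}$ is weakly compact, and
that the first weakly compact cardinal $\kappa$ can be $2^\kappa$-square
compact. We give a short proof of the first assertion and refute the
second in ZFC. We also give a short direct proof of its best possible
correction: the first weakly compact $\kappa$ can be $\lambda$-square
compact for all $\lambda<2^\kappa$, with $2^\kappa$ arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

Hajnal and Juh\'asz \cite{HJ} discovered in 1973 that the analogue of
Tychonoff's theorem at an uncountable cardinal is a large cardinal axiom,
even for two factors. We use the graded form of their notion, due to
Buhagiar and D\v{z}amonja \cite{BD}. All spaces are Hausdorff.

\begin{defn}
A space is \emph{$(<\kappa)$-compact} if each of its open covers has a
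subcover with fewer than $\kappa$ members. The cardinal $\kappa$ is
\emph{$\lambda$-square compact} if $(<\kappa)$-compactness passes from $X$
to $X^2$ whenever $X$ has weight at most $\lambda$.
\end{defn}

The main theorem of \cite{BD}, Theorem 6.1 there, makes two assertions
about an uncountable $\kappa$.
\begin{enumerate}[(I)]
\item If $\kappa^{<\kappa}=\kappa$, then $\lambda$-square compactness for
some $\lambda\ge\kappa$ implies weak compactness.
\item Relative to large cardinals, the first weakly compact cardinal
$\kappa$ can be $2^\kappa$-square compact.
\end{enumerate}

Our purpose is to simplify the proof. This cannot be done for (II) as
printed, because \emph{{\rm (II)} is false}. It is derived in \cite{BD}
from a model of Cody, Gitik, Hamkins and Schanker \cite[Theorem 7]{CGHS},
in which $\kappa$ is the first weakly compact cardinal and any $\lambda$
subsets of $\kappa$ are measured by a non-principal $(<\kappa)$-complete
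filter. That model is quoted as satisfying $2^\kappa=\lambda$. In fact it
satisfies $2^\kappa>\lambda$, as otherwise $\kappa$ would be measurable.
No other model will do: we show in ZFC that the first weakly compact
$\kappa$ is not $2^\kappa$-square compact (Theorem \ref{main}(3)).

We prove (I) as stated (Theorem \ref{main}(1)), and we prove (II) with
``$2^\kappa$-square compact'' replaced by ``$\lambda$-square compact for
every $\lambda<2^\kappa$'' (Theorem \ref{main}(2)). Any cardinal given in
advance can be among these $\lambda$, in particular the $2^\kappa$ of the
ground model.

The proof of (I) in \cite{BD} takes a linear order supplied by a theorem
of Hanf, completes it, and quotes from \cite{HJ} the properties of its two
Sorgenfrey topologies. Marun \cite{Marun} later removed the hypothesis
$\kappa^{<\kappa}=\kappa$ by reducing the general case to (I). We keep the
idea of two one-sided topologies from \cite{HJ}, but put them on
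$2^\kappa$ itself. No special order is then needed, and their
$(<\kappa)$-compactness follows at once from the ordinary compactness of
$2^\kappa$ (Section \ref{S:weak}).

For the consistency result, \cite{BD} passes through the filter extension
property, its embedding characterisations, near strong compactness and
near supercompactness, and then cites \cite{CGHS}. We force directly that
$2^\lambda$ is $(<\kappa)$-compact in the $(<\kappa)$-box topology
(Section \ref{S:below}). The shape of the iteration is that of
\cite{CGHS}, and the idea of absorbing into a Cohen set a forcing which
destroys weak compactness is Kunen's \cite{Kunen}. We use non-reflecting
stationary sets instead of homogeneous Souslin trees, and we do not need an
elementary embedding in the final model, only one point of $2^\lambda$. We
start from a supercompact cardinal, whereas \cite{CGHS} needs only a nearly
$\lambda$-supercompact one.

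Section \ref{S:at} contains the counterexample to (II) and is not used in
the two positive results. The closest earlier result known to us is that of
Usuba \cite{Usuba}: after a Cohen real is added, the extents of squares of
Lindel\"of spaces are unbounded below the first measurable cardinal.

\section{Conventions and preliminary observations}

From now on $\kappa$ is regular and uncountable, and $\lambda\ge\kappa$.
Filters are proper. A filter \emph{measures} a set if it contains the set
or its complement. A set is \emph{null} for a filter $\F$ if its complement
is in $\F$, and \emph{positive} otherwise. A \emph{cluster point} of a
filter on a space is a point whose neighbourhoods are all positive.

\begin{obs}\label{cluster}
A space is $(<\kappa)$-compact if and only if every $(<\kappa)$-complete
filter on it has a cluster point. Indeed, such a filter without cluster
points gives a cover by null open sets, and no fewer than $\kappa$ of these
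can cover. Conversely, the complements of the members of an open cover with
no small subcover generate such a filter.
\end{obs}

\begin{obs}\label{two}
If $\kappa$ is $\lambda$-square compact and $X_0,X_1$ are
$(<\kappa)$-compact of weight $\le\lambda$, then every closed subspace of
$X_0\times X_1$ is $(<\kappa)$-compact, being closed in
$(X_0\oplus X_1)^2$.
\end{obs}

For a partial function $u$ from $\lambda$ to $2$, put
$[u]=\{x\in2^\lambda:u\subseteq x\}$. Let $B(\lambda)$ be $2^\lambda$ with
the \emph{$(<\kappa)$-box topology}, whose base consists of the sets $[u]$
with $|u|<\kappa$. For $B(\kappa)$ it suffices to take $u\in2^{<\kappa}$.

By a \emph{subtree} of $2^{<\gamma}$ we mean a subset closed under initial
segments. Recall that $\kappa$ is weakly compact if and only if it is
inaccessible and every subtree of $2^{<\kappa}$ of height $\kappa$ has a
branch of length $\kappa$. A weakly compact cardinal is Mahlo, and each of
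its stationary subsets reflects; see \cite{K}. The next two lemmas are
known (see \cite{MR} and \cite[Section 3]{BD}), and we include their
proofs.

\begin{lemma}\label{box}
$\kappa$ is weakly compact if and only if $B(\kappa)$ is
$(<\kappa)$-compact.
\end{lemma}

\begin{proof}
Let $\kappa$ be weakly compact and $\F$ a $(<\kappa)$-complete filter on
$2^\kappa$. The $u\in2^{<\kappa}$ with $[u]$ positive form a subtree. It
has height $\kappa$ because $\kappa$ is a strong limit, and a branch of
length $\kappa$ is a cluster point of $\F$.

Now let $B(\kappa)$ be $(<\kappa)$-compact. For $\theta<\kappa$, the
partition $\{[u]:u\in2^\theta\}$ shows that $2^\theta<\kappa$. If $T$ is a
subtree of height $\kappa$, then any fewer than $\kappa$ sets $[u]$ with
$u\in2^{<\kappa}\setminus T$ all miss $[v]$ for a long enough $v\in T$. So
these sets do not cover $2^\kappa$, and an uncovered point is a branch of
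$T$.
\end{proof}

\begin{lemma}\label{extend}
Suppose that $B(\lambda)$ is $(<\kappa)$-compact. Then:
\begin{enumerate}[{\rm (1)}]
\item every $(<\kappa)$-complete filter $\F$ on a set $S$ extends to a
$(<\kappa)$-complete filter measuring any given sets $A_\xi\subseteq S$
$(\xi<\lambda)$;
\item $\kappa$ is $\lambda$-square compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define $\varphi:S\to2^\lambda$ by letting $\varphi(s)(\xi)=1$ exactly
when $s\in A_\xi$. Let $z\in B(\lambda)$ be a cluster point of the image of
$\F$. The sets $\varphi^{-1}([z\rs a])$ with $|a|<\kappa$ are positive and
closed under intersections of size $<\kappa$. Together with $\F$ they
generate the required filter.

(2) Let $X$ be $(<\kappa)$-compact with a base of size $\le\lambda$, and
let $\F$ be a $(<\kappa)$-complete filter on $X^2$. By (1), extend $\F$ to
$\G$ measuring $O\times X$ and $X\times O$ for all basic $O$. Let $x$ and
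$x'$ be cluster points of the two projections of $\G$. For basic $O\ni x$
and $O'\ni x'$, the sets $O\times X$ and $X\times O'$ are $\G$-positive and
so belong to $\G$. Hence $O\times O'\in\G$, and $(x,x')$ is a cluster point
of $\F$.
\end{proof}

\section{From square compactness to weak compactness}\label{S:weak}

\begin{thm}\label{lower}
If $\kappa$ is $2^{<\kappa}$-square compact, then it is weakly compact.
\end{thm}

\begin{proof}
For $\alpha<\kappa$ and $u\in2^\alpha$ let
\[
L_0(u)=\{y\in2^\kappa:y\rs\alpha\le_{\rm lex}u\},\qquad
L_1(u)=\{y\in2^\kappa:y\rs\alpha\ge_{\rm lex}u\}.
\]
Let $Y_i$ be $2^\kappa$ with the topology generated by the Tychonoff
topology and all the sets $L_i(u)$. It has weight $\le2^{<\kappa}$. The
diagonal of $Y_0\times Y_1$ is closed, as both topologies refine the
Tychonoff one, and it is a copy of $B(\kappa)$, as
$L_0(u)\cap L_1(u)=[u]$. By Observation \ref{two}, Lemma \ref{box} and
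symmetry, it remains to show that $Y_0$ is $(<\kappa)$-compact.

Let $\F$ be a $(<\kappa)$-complete filter on $2^\kappa$. Its Tychonoff
cluster points form a nonempty compact set. This set has a
lexicographically greatest element $x$: choose the coordinates one by one,
using compactness at limits. Suppose that $x\in L_0(u)$. The complement of
$L_0(u)$ is the union of the fewer than $\kappa$ sets
$[(u\rs\beta)\cat1]$ with $u(\beta)=0$. Each of these is Tychonoff compact
and lies above $x$, so it is covered by finitely many null open sets.
Hence $L_0(u)\in\F$. Thus every basic neighbourhood of $x$ in $Y_0$ is the
intersection of a positive set with a member of $\F$, and $x$ is a cluster
point of $\F$ in $Y_0$.
\end{proof}

\section{$\lambda$-square compactness for $\lambda<2^\kappa$}\label{S:below}

\begin{thm}\label{upper}
Suppose that $\kappa$ is supercompact and $\lambda^\kappa=\lambda$. There
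is a forcing extension, preserving all cardinals $\ge\kappa$, in which
$\kappa$ is inaccessible, $2^\kappa=\lambda^+$, no cardinal below $\kappa$
is weakly compact, and $B(\lambda)$ is $(<\kappa)$-compact.
\end{thm}

As usual, $\Add(\gamma,\mu)$ consists of the partial functions from
$\mu\times\gamma$ to $2$ of size $<\gamma$. A poset is
\emph{$\gamma$-strategically closed} if, when two players build a
descending sequence of length $\gamma$, the one who moves at even and limit
stages has a strategy for always being able to move. Such a poset adds no
sequences of ordinals of length $<\gamma$. We use the following general
facts. The first is due to Laver \cite{Laver}; for the others see
\cite{Cummings}.

\begin{enumerate}[(F1)]
\item If $\kappa$ is supercompact, there are $f:\kappa\to\kappa$ and an
elementary $j:V\to M$ with critical point $\kappa$ such that
${}^\lambda M\subseteq M$ and $j(f)(\kappa)=\lambda<j(\kappa)$.
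\item For inaccessible $\gamma$, every separative atomless
$(<\gamma)$-closed poset of size $\gamma$ is equivalent to
$\Add(\gamma,1)$.
\item Consider an Easton support iteration in which each non-trivial stage
$\gamma$ is Mahlo, exceeds the sizes of the earlier iterands, and uses a
$\gamma$-strategically closed poset. The part before such a stage $\gamma$
is $\gamma$-c.c., has size $\le\gamma$, and keeps $\gamma$ inaccessible.
The part after stage $\gamma$ is $\delta$-strategically closed, where
$\delta$ is the next non-trivial stage.
\item (Silver) If $j:M_0\to M_1$ is elementary, $G_0\subseteq\PP$ and
$G_1\subseteq j(\PP)$ are generic over $M_0$ and $M_1$ respectively, and
$j[G_0]\subseteq G_1$, then $j$ extends to an elementary embedding
$M_0[G_0]\to M_1[G_1]$.
\end{enumerate}

For inaccessible $\gamma$, let $\QQ_\gamma$ be the usual poset for adding a
non-reflecting stationary set. Its conditions are the functions
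$p:\alpha+1\to2$, $\alpha<\gamma$, which vanish on a club of each
$\beta\le\alpha$ of uncountable cofinality. They are ordered by extension.

\begin{lemma}[folklore]\label{nonrefl}
$\QQ_\gamma$ is $\gamma$-strategically closed and adds a non-reflecting
stationary subset of $\gamma$. Forcing with $\Add(\gamma,1)$ adds a generic
filter for $\QQ_\gamma$.
\end{lemma}

\begin{proof}
Let $\RR$ consist of the pairs $(p,c)$ in which $p\in\QQ_\gamma$ vanishes
on the closed set $c\subseteq\dom p$ and $\max c=\max\dom p$. Order $\RR$
by end-extension in both coordinates. It is $(<\gamma)$-closed: take
unions, give the new top point the value $0$, and put it into $c$. By (F2),
$\RR$ is equivalent to $\Add(\gamma,1)$. If $(p,c)\in\RR$ and
$q\in\QQ_\gamma$ extends $p$, then $(q\cat0,\,c\cup\{\dom q\})$ extends
$(p,c)$. So the first coordinates of an $\RR$-generic filter generate a
$\QQ_\gamma$-generic filter. For the same reason, the even player can
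always move by playing the first coordinates of a descending sequence in
$\RR$.

The set on which the generic function is $1$ clearly does not reflect. To
see that it is stationary, take a condition $p_0$ and a name $\dot C$ for a
club. Choose $p_{n+1}\supseteq p_n$ forcing some element of
$\dom p_{n+1}\setminus\dom p_n$ into $\dot C$. Then
$(\bigcup_np_n)\cat1$ is a condition, and it forces its top point into
$\dot C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Take $f$ and $j$ from (F1). By recursion, call $\gamma\le\kappa$
\emph{active} if it is Mahlo and $f(\beta)<\gamma$ for every active
$\beta<\gamma$. Note that $\kappa$ is active. Let $\PP$ be the Easton
support iteration of length $\kappa$ which uses
$\Add(\gamma,f(\gamma))\times\QQ_\gamma$ at each active $\gamma<\kappa$ and
is trivial elsewhere. Let $G*g$ be generic for
$\PP*\Add(\kappa,\lambda^+)$. By (F3), the $\kappa^+$-c.c.\ and a count of
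nice names, cardinals $\ge\kappa$ are preserved, $\kappa$ stays
inaccessible, and $2^\kappa=\lambda^+$ in $V[G][g]$.

A weakly compact $\gamma<\kappa$ of $V[G][g]$ would be Mahlo in $V$. If it
is not active, then some earlier stage $\beta$ makes $2^\beta\ge\gamma$. If
it is active, then stage $\gamma$ adds a non-reflecting stationary subset
of $\gamma$ (force with the Cohen factor first, which does not change
$\QQ_\gamma$), and no subsets of $\gamma$ are added later. So there is no
such $\gamma$.

Now let $\U\in V[G][g]$ be a set of partial functions from $\lambda$ to
$2$, each of size $<\kappa$, such that
\begin{equation}\label{nosmall}
\text{no fewer than $\kappa$ of the sets $[u]$, $u\in\U$, cover }2^\lambda.
\end{equation}
We must find $z\in2^\lambda\cap V[G][g]$ which extends no member of $\U$.

The partial functions in question form a set of size $\lambda$ in $V[G]$.
By the $\kappa^+$-c.c., $\U$ is therefore added by the first $\beta$
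coordinates of $g$, for some $\beta\in[\lambda,\lambda^+)$. After
re-indexing, these give an $\Add(\kappa,\lambda)$-generic $g_0$ with
$\U\in W=V[G][g_0]$. Statement \eqref{nosmall} holds in $W$, since it only
concerns partial functions of size $<\kappa$. By Lemma \ref{nonrefl},
coordinate $\beta$ of $g$ provides an $h\in V[G][g]$ which is
$\QQ_\kappa$-generic over $W$.

The iteration $j(\PP)$ begins with $\PP$, followed by
$\Add(\kappa,\lambda)\times\QQ_\kappa$. This product is the same in $M[G]$
as in $V[G]$, since $M[G]$ is closed under $(<\kappa)$-sequences there. Put
\[
M'=M[G][g_0\times h]\subseteq V[G][g].
\]
Force over $V[G][g]$ with the rest of $j(\PP)$, obtaining an $M$-generic
$G^*\subseteq j(\PP)$. Conditions in $\PP$ have bounded support, so
$j[G]\subseteq G^*$ and $j$ extends to $V[G]\to M[G^*]$. Since
$j\rs\lambda\in M$ and $\lambda<j(\kappa)$, the function
$(j(\xi),\alpha)\mapsto(\bigcup g_0)(\xi,\alpha)$ is a condition in
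$j(\Add(\kappa,\lambda))$. It extends $j(p)$ for every $p\in g_0$. Force
below it to get $g^*$, and extend $j$ again to
\[
j:W\to N=M[G^*][g^*].
\]
The first active stage of $j(\PP)$ above $\kappa$ exceeds
$j(f)(\kappa)=\lambda$, and the last forcing is $(<j(\kappa))$-closed in
$M[G^*]$. Hence $2^\lambda\cap N\subseteq M'$.

The set $j[\U]$ belongs to $N$, since it can be computed from
$j\rs\lambda$ and the image under $j$ of an enumeration of $\U$. There it
is a subset of $j(\U)$ of size $<j(\kappa)$. By \eqref{nosmall} and
elementarity, some $y\in2^{j(\lambda)}\cap N$ extends no $j(u)$ with
$u\in\U$. Put $z(\xi)=y(j(\xi))$ for $\xi<\lambda$. Then $z\in N$, so
$z\in M'\subseteq V[G][g]$. Each $u\in\U$ has size $<\kappa$, so
$j(u)=\{(j(\xi),u(\xi)):\xi\in\dom u\}$. Therefore $z$ extends no member of
$\U$.
\end{proof}

\section{$2^\kappa$-square compactness}\label{S:at}

Recall that $\kappa$ is \emph{almost ineffable} if there is no sequence
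$\langle d_\gamma:\gamma<\kappa\rangle$ with $d_\gamma\in2^\gamma$ such
that
\begin{equation}\label{list}
\{\gamma<\kappa:d_\gamma\subseteq x\}\text{ is bounded in $\kappa$ for
every }x\in2^\kappa.
\end{equation}

\begin{thm}\label{ineffable}
If $\kappa$ is weakly compact and $2^\kappa$-square compact, then it is
almost ineffable.
\end{thm}

Fix a weakly compact $\kappa$ and a sequence satisfying \eqref{list}. Let
\[
D=2^\kappa\times2,\qquad X=D^\omega.
\]
We shall put two $(<\kappa)$-compact topologies on $X$ for which the
diagonal of the product is closed and discrete. A point $s$ is compared
with a point $t\ne s$ by a descending walk through the ordinals. The walk
ends at some coordinate of $t$, and the bit stored there decides in which
topology $s$ may be close to $t$. The construction borrows from Fedorchuk's
resolutions \cite{Fed} and Todorcevic's walks \cite{Tod}.

For $y\in2^{\le\kappa}$ and $(x,\varepsilon)\in D$, put
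$\delta(y,(x,\varepsilon))=\xi$ if $\xi\in\dom y$ is the first place where
$y$ differs from $x$, and $x(\xi)=\varepsilon$. In all other cases put
$\delta(y,(x,\varepsilon))=0$. For $s\in X$, define
$\rho_\sigma(s)\le\kappa$ and $y_\sigma(s)\in2^{\rho_\sigma(s)}$ by
recursion on $\sigma\in D^{<\omega}$:
\begin{itemize}
\item if $\sigma\subseteq s$, then $\rho_\sigma(s)=\kappa$ and
$y_\sigma(s)$ is the first component of $s(|\sigma|)$;
\item if $\sigma=\tau\cat a\not\subseteq s$, then
$\rho_\sigma(s)=\delta(y_\tau(s),a)$ and $y_\sigma(s)=d_{\rho_\sigma(s)}$.
\end{itemize}
Thus $\rho_{\tau\cat a}(s)<\rho_\tau(s)$, unless both are $\kappa$ or both
are $0$. So the sets
\[
U(\sigma,\alpha)=\{s\in X:\rho_\sigma(s)>\alpha\}\qquad(\alpha<\kappa)
\]
decrease as $\sigma$ and $\alpha$ increase, and for each $t\in X$
\begin{equation}\label{point}
\bigcap_{n<\omega}U(t\rs n,0)=\{t\}.
\end{equation}

\begin{lemma}\label{constant}
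Let $\tau\in D^{<\omega}$, and let $a=(x,\varepsilon)$ and $b$ be distinct
elements of $D$. For all sufficiently large $\alpha<\kappa$, the function
$\rho_{\tau\cat b}$ has the constant value $\delta(x,b)$ on
$U(\tau\cat a,\alpha)$.
\end{lemma}

\begin{proof}
Write $b=(z,\eta)$. If $z\ne x$, take $\alpha$ with
$z\rs\alpha\ne x\rs\alpha$; otherwise take any $\alpha$. Let
$s\in U(\tau\cat a,\alpha)$. If $\tau\cat a\subseteq s$, the claim holds by
definition. If not, $y=y_\tau(s)$ first differs from $x$ at some
$\xi>\alpha$ with $x(\xi)=\varepsilon$. Then $y\ne z$, so
$\tau\cat b\not\subseteq s$ and $\rho_{\tau\cat b}(s)=\delta(y,b)$. If
$z\ne x$, this equals $\delta(x,b)$ because $y\rs\alpha=x\rs\alpha$. If
$z=x$, then $\eta\ne\varepsilon$ and both values are $0$.
\end{proof}

For $s\ne t$, let $m$ be least with $\rho_{t\rs(m+1)}(s)=0$, and let
$c(s,t)\in2$ be the second component of $t(m)$. For $i\in2$, $n<\omega$ and
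$\alpha<\kappa$ put
\[
N_i(t,n,\alpha)=\{t\}\cup
\{s\in U(t\rs n,\alpha)\setminus\{t\}:c(s,t)=i\}.
\]

\begin{lemma}\label{spaces}
The sets $N_i(t,n,\alpha)$ form open neighbourhood bases at the points
$t\in X$ for a Hausdorff space $X_i$ of weight $\le2^\kappa$. The diagonal
of $X_0\times X_1$ is closed and discrete.
\end{lemma}

\begin{proof}
Let $s$ and $t$ first differ at coordinate $k$, and put
$\gamma=\rho_{t\rs(k+1)}(s)<\kappa$. By Lemma \ref{constant}, for large
$\beta$ the function $\rho_{t\rs(k+1)}$ is constantly $\gamma$ on
$O_\beta=U(s\rs(k+1),\beta)$. By the recursion, $\rho_{t\rs n}$ is then
constant on $O_\beta$ for every $n>k$, while for $n\le k$ it exceeds
$\beta$ there. So $c(\cdot,t)$ is constant on $O_\beta$, and if
$s\in N_i(t,n,\alpha)$ and $\beta\ge\alpha$, then
\[
N_i(s,k+1,\beta)\subseteq O_\beta\subseteq N_i(t,n,\alpha).
\]
As the sets $N_i(t,n,\alpha)$ decrease in $n$ and $\alpha$, they are open
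neighbourhood bases for a topology. There are at most
$|X|\cdot\kappa=2^\kappa$ of them.

The sets $O_\beta$ and $U(t\rs(k+1),\gamma)$ are disjoint, and they are
neighbourhoods of $s$ and $t$ in both topologies. So both spaces are
Hausdorff and the diagonal is closed. It is discrete because
$N_0(t,0,0)\cap N_1(t,0,0)=\{t\}$.
\end{proof}

\begin{lemma}\label{compact}
Each $X_i$ is $(<\kappa)$-compact.
\end{lemma}

\begin{proof}
Let $\F$ be a $(<\kappa)$-complete filter on $X$. Call
$\sigma\in D^{<\omega}$ \emph{heavy} if $U(\sigma,\alpha)$ is positive for
all $\alpha<\kappa$. The empty sequence is heavy, and so are initial
segments of heavy sequences. Say that $\tau$ \emph{splits} if
$\tau\cat(x,0)$ and $\tau\cat(x,1)$ are both heavy for some $x$.

\smallskip
\emph{Case 1: every heavy $\sigma$ has an extension $\tau\supseteq\sigma$
which splits.} Then we can build $t\in X$ such that, for infinitely many
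$m$, we have $t(m)=(x_m,i)$ with $\sigma_m=(t\rs m)\cat(x_m,1-i)$ heavy.
For such $m$ and large $\alpha$, every $s\in U(\sigma_m,\alpha)$ has
$\rho_{t\rs m}(s)>\alpha$ and, by Lemma \ref{constant},
$\rho_{t\rs(m+1)}(s)=0$. Hence $c(s,t)=i$. So $N_i(t,m,\alpha)$ contains
the positive set $U(\sigma_m,\alpha)$, and $t$ is a cluster point of $\F$.

\smallskip
\emph{Case 2: there is a heavy $\sigma$ such that no $\tau\supseteq\sigma$
splits.} We first show that $\sigma$ has at most $\kappa$ heavy extensions.
Fix $\tau\supseteq\sigma$. If $\tau\cat(x,\varepsilon)$ is heavy, choose
$\alpha$ such that $U(\tau\cat(x,1-\varepsilon),\alpha)$ is null, and give
$(x,\varepsilon)$ the label $(x\rs(\alpha+1),\varepsilon)$. Suppose that
distinct pairs $(x,\varepsilon)$ and $(z,\varepsilon)$ get the same label.
Then $x$ and $z$ first differ at some $\beta>\alpha$, and by symmetry we
may assume $z(\beta)=1-\varepsilon$. So
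$\delta(x,(z,1-\varepsilon))=\beta$, and Lemma \ref{constant} gives, for
large $\alpha'$,
\[
U(\tau\cat(x,\varepsilon),\alpha')\subseteq
U(\tau\cat(z,1-\varepsilon),\alpha).
\]
This puts a positive set inside a null one. The labelling is therefore
injective. There are only $2^{<\kappa}=\kappa$ labels, so each
$\tau\supseteq\sigma$ has at most $\kappa$ heavy immediate successors, as
required.

The filter $\F$ and the decreasing positive sets $U(\sigma,\alpha)$
generate a $(<\kappa)$-complete filter. By Lemmas \ref{box} and
\ref{extend}(1), it extends to a $(<\kappa)$-complete filter $\G$ measuring
all the sets
\[
A_{\tau,\xi}=\{s\in U(\tau,\xi):y_\tau(s)(\xi)=1\}
\qquad(\tau\supseteq\sigma\text{ heavy},\ \xi<\kappa).
\]
Call $\tau\supseteq\sigma$ \emph{good} if $U(\tau,\alpha)\in\G$ for all
$\alpha<\kappa$. Then $\sigma$ is good, and good sequences are heavy.

Every good $\tau$ has a good immediate successor. To see this, define
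$x\in2^\kappa$ by letting $x(\xi)=1$ exactly when $A_{\tau,\xi}\in\G$. By
completeness, for each $\alpha<\kappa$,
\[
E_\alpha=\{s\in X:x\rs(\alpha+1)\subseteq y_\tau(s)\}\in\G.
\]
Let $\alpha$ be any upper bound of $\{\gamma:d_\gamma\subseteq x\}$, using
\eqref{list}. For $s\in E_\alpha$, the sequence $y_\tau(s)$ cannot be a
proper initial segment of $x$. So either it equals $x$, in which case $s$
extends $\tau\cat(x,0)$ or $\tau\cat(x,1)$, or it first differs from $x$
above $\alpha$. In both cases
\[
s\in U(\tau\cat(x,0),\alpha)\cup U(\tau\cat(x,1),\alpha).
\]
This union therefore belongs to $\G$. Since $\tau$ does not split, there is
$\varepsilon$ such that $U(\tau\cat(x,1-\varepsilon),\alpha)$ is $\F$-null
for all large $\alpha$. Hence $\tau\cat(x,\varepsilon)$ is good.

Iterating, we obtain $t\in X$ with $U(t\rs n,0)\in\G$ for every $n$. By
\eqref{point}, $\{t\}\in\G$. So $t$ lies in every member of $\F$ and is a
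cluster point of $\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineffable}]
If $\kappa$ is weakly compact but not almost ineffable, Lemmas \ref{spaces}
and \ref{compact} give two $(<\kappa)$-compact spaces of weight
$\le2^\kappa$ whose product has a closed discrete subspace of size
$2^\kappa$. By Observation \ref{two}, $\kappa$ is not $2^\kappa$-square
compact.
\end{proof}

\section{Square compactness of the first weakly compact cardinal}

We can now state the corrected form of \cite[Theorem 6.1]{BD}, together
with the fact that it is sharp.

\begin{thm}\label{main}
Let $\kappa$ be an uncountable cardinal.
\begin{enumerate}[{\rm (1)}]
\item If $\kappa^{<\kappa}=\kappa$ and $\kappa$ is $\lambda$-square compact
for some $\lambda\ge\kappa$, then $\kappa$ is weakly compact.
\item If $\kappa$ is supercompact and $\lambda=\lambda^\kappa$ is infinite,
then in a forcing extension preserving all cardinals $\ge\kappa$, the
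cardinal $\kappa$ is the first weakly compact cardinal,
$2^\kappa=\lambda^+$, and $\kappa$ is $\lambda$-square compact.
\item If $\kappa$ is the first weakly compact cardinal, then $\kappa$ is
not $2^\kappa$-square compact.
\end{enumerate}
\end{thm}

For (3) we need one more lemma. It is classical (see \cite{Baum}), and a
direct proof is short.

\begin{lemma}\label{first}
The first weakly compact cardinal $\kappa$ is not almost ineffable.
\end{lemma}

\begin{proof}
Fix a bijection $e:\kappa\to2^{<\kappa}$, and let $C$ be the club of
uncountable strong limit cardinals $\gamma<\kappa$ with
$e[\gamma]=2^{<\gamma}$. For each $\gamma\in C$ there is a subtree
$T_\gamma$ of $2^{<\gamma}$ of height $\gamma$ with no branch of length
$\gamma$. For regular $\gamma$, this is because $\gamma$ is inaccessible
and not weakly compact. For singular
$\gamma=\sup_{\nu<\cf\gamma}\gamma_\nu$, with each $\gamma_\nu<\gamma$,
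take the initial segments of the sequences $0^\nu\cat1\cat0^{\gamma_\nu}$.

Let $d_\gamma\in2^\gamma$ be the characteristic function of
$e^{-1}[T_\gamma]$ if $\gamma\in C$, and of $\{\sup(C\cap\gamma)\}$ if
$0<\gamma\notin C$. Fix $x\in2^\kappa$. If $x$ extended both $d_\gamma$ and
$d_{\gamma'}$ with $\gamma<\gamma'$ in $C$, then
$T_\gamma=T_{\gamma'}\cap2^{<\gamma}$, and a node of $T_{\gamma'}$ of
length $\gamma$ would be a branch of $T_\gamma$. So at most one
$\gamma\in C$ has $d_\gamma\subseteq x$. The nonzero $\gamma\notin C$ with
$d_\gamma\subseteq x$ all have the same value of $\sup(C\cap\gamma)$,
namely the first place where $x$ is $1$, so they are bounded. This proves
\eqref{list}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The hypothesis $\kappa^{<\kappa}=\kappa$ makes $\kappa$ regular and
gives $2^{<\kappa}\le\lambda$, so Theorem \ref{lower} applies.

(2) Work in the model of Theorem \ref{upper}. By Lemma \ref{extend}(2),
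$\kappa$ is $\lambda$-square compact. By (1) it is weakly compact, and no
smaller cardinal is.

(3) Combine Theorem \ref{ineffable} with Lemma \ref{first}.
\end{proof}

Hajnal and Juh\'asz \cite[Theorem 2]{HJ} showed that every uncountable
$\kappa$ which is $2^\kappa$-square compact is weakly compact. Theorem
\ref{ineffable} raises this lower bound to almost ineffability. We do not
know how much further it can be raised.

\begin{prob}
Must an uncountable cardinal $\kappa$ which is $2^\kappa$-square compact be
measurable?
\end{prob}

\end{document}
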